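\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\er}{\mathrm{er}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{frontmatter}
\title{On the hyperplanes of Lie-type geometries}
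\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X_n(\KK)$ be the split building of irreducible Dynkin type $X_n$ over a field $\KK$ and let $\Gamma=\Gr_J(X_n(\KK))$ be one of its grassmannians. For $\KK$ infinite we prove that all geometric hyperplanes of $\Gamma$ arise from one projective embedding if and only if $J$ is a single node lying on no multiple bond. The `if' part holds over finite fields as well, with the possible exception of $\FF_3$ in types $B$, $C$, $D$ and of finitely many fields in type $E$. In the classical case we prove more: in the $k$-grassmannian of any non-degenerate polar space of rank $n\geq k+2$ with at least five points per line, every hyperplane has a simply connected complement.
\end{abstract}
\begin{keyword}
Building \sep Grassmann geometry \sep Geometric hyperplane \sep Universal embedding \sep Simple connectedness
\MSC[2020] 51E24 \sep 51A45 \sep 51A50 \sep 20G15
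\end{keyword}
\end{frontmatter}

\section{Introduction}

The elementary theory of spherical buildings \cite{Tits,RonanBook} and of point-line geometries \cite{ShultBook} is taken for granted. We recall just the notions our results are about. A \emph{hyperplane} of a point-line geometry $\Gamma$ is a proper subset $H$ of the point-set such that every line is contained in $H$ or has exactly one point in it. An \emph{embedding} $e:\Gamma\to\PG(V)$ is an injective map on points which sends lines onto lines and whose image spans $\PG(V)$. The preimage under $e$ of a projective hyperplane is a hyperplane of $\Gamma$, which is said to \emph{arise from} $e$.

\subsection{Basic definitions and known results}\label{known}

An embedding $e'$ \emph{dominates} $e$ if $e$ is the composite of $e'$ with a semilinear map. In that case every hyperplane arising from $e$ arises from $e'$. Among the embeddings dominating $e$ there is a largest one, the \emph{hull} of $e$ (Ronan \cite{Ronan}). An embedding is \emph{universal} if it dominates all embeddings of $\Gamma$.

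Let $X_n$ be a connected Dynkin diagram, with nodes numbered as in Bourbaki, and let $\KK$ be a field. We write $X_n(\KK)$ for the building of the corresponding Chevalley group and $\Gr_J(X_n(\KK))$ for its $J$-grassmannian, $J$ being a nonempty set of nodes. This geometry has an embedding, the \emph{Weyl embedding}, in the Weyl module whose highest weight is the sum of the fundamental weights $\omega_j$, $j\in J$ (see \cite{Blok}). We call a node \emph{plain} if it lies on no multiple bond. Thus all nodes of $A_n$, $D_n$ and $E_n$ are plain, and so are the nodes $k\leq n-2$ of $B_n$ and $C_n$ and the end nodes of $F_4$. For a plain node $k$, the geometry $\Gr_k(X_n(\KK))$ has a universal embedding (Kasikova and Shult \cite{KS}), necessarily the hull of the Weyl embedding.

How much of the subspace structure of a grassmannian is visible in its embeddings? Cardinali, Giuzzi and Pasini \cite{CGP} show that a great deal can be missed when $|J|>1$. For non-connected sets $J$ of nodes of $A_n$ and $D_n$ they construct proper subspaces containing all points rational over a proper subfield. They deduce that $\Gr_{1,n}(A_n(\overline{\FF}_p))$, $n\geq 3$, is not finitely generated, even though its embeddings have bounded dimension. The most basic instance of the question concerns hyperplanes, and it is the subject of Shult's survey \cite{Shult95}: \emph{for which grassmannians do all hyperplanes arise from an embedding?}

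Ronan \cite{Ronan} gave a criterion for a hyperplane to arise from a hull, which is always met over $\FF_2$. Over other fields the problem has been solved one family at a time. The answer is affirmative for embeddable polar spaces of rank at least $3$ (see Cohen and Shult \cite{CohenShult}), for $\Gr_k(A_n(\KK))$ and the half-spin geometries (Shult \cite{Shult92,Shult94}), for $\Gr_1(E_6(\KK))$ (Cooperstein and Shult \cite{CoopShult}) and for $\Gr_7(E_7(\KK))$ (Shult \cite{Shult97}). Kasikova \cite{Kasikova} proved that hyperplane complements are simply connected, which again gives an affirmative answer, in the long root geometries of type $E$ and, for lines of size at least four, in metasymplectic spaces and in line-grassmannians of polar spaces of rank at least $4$ other than $\Gr_2(D_4(\FF_3))$. For simple connectedness in dual polar spaces see \cite{CDP,MS}. On the negative side, Pasini \cite{PasiniHyp} found hyperplanes of $\Gr_{1,n}(A_n(\KK))$ which do not arise from the Weyl embedding.

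To our knowledge, the problem has remained open for the polar $k$-grassmannians with $3\leq k\leq n-2$ and for all other nodes of $E_6$, $E_7$ and $E_8$.

\subsection{Main results}

Our first theorem, proved in Section \ref{secmain}, treats all plain nodes of all diagrams over all but finitely many fields.

\begin{theorem}\label{main}
Let $k$ be a plain node of $X_n$ and let $\KK$ be a field. If $X_n$ is $B_n$, $C_n$ or $D_n$, assume $\KK\neq\FF_3$. If $X_n=E_n$, assume that $\KK$ is infinite or has at least $2^{28}$ elements. Then every hyperplane of $\Gr_k(X_n(\KK))$ arises from the universal embedding.
\end{theorem}

For infinite fields this leads to a complete answer to the question above.

\begin{theorem}\label{iff}
Let $\KK$ be an infinite field and $J$ a nonempty set of nodes of $X_n$. The geometry $\Gr_J(X_n(\KK))$ has an embedding from which all of its hyperplanes arise if and only if $J$ consists of a single plain node.
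\end{theorem}

The classical cases of Theorem \ref{main} follow from a stronger result, to be proved in Section \ref{secpolar}, in which the polar space need not be split and its grassmannian need not be embeddable. A set of points is \emph{simply connected} if the clique complex of its collinearity graph is connected and simply connected.

\begin{theorem}\label{polar}
Let $\cP$ be a non-degenerate polar space of finite rank $n$ whose lines have at least five points, and let $1\leq k\leq n-2$. Then the complement of any hyperplane $H$ of the $k$-grassmannian $\cP_k$ is simply connected. If $e$ is an embedding of $\cP_k$ over a field, then $H$ arises from the hull of $e$.
\end{theorem}

The exceptional types need a different method. Over an infinite field one would like to move a configuration of points off a hyperplane by a generic group element. The Zariski topology does not allow this, since hyperplanes need not be algebraic: already the universal embedding of $\Gr_2(D_n(\KK))$ involves the derivations of $\KK$ (Pasini \cite{PasiniAbs}). Instead we use subgeometries of type $A$ to show that, along each root group, a hyperplane is the zero set of a function belonging to a certain ring $\cA$. The fact that $\cA$ is an integral domain takes the place of irreducibility.

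\subsection{Applications to embedding ranks and alternating forms}

The \emph{generating rank} $\gr(\Gamma)$ is the least size of a set of points contained in no proper subspace. The \emph{embedding rank} $\er(\Gamma)$ is the supremum of the vector dimensions of the embeddings of $\Gamma$. By Theorem \ref{main} the latter also has a purely synthetic description.

\begin{corollary}\label{rank}
Let $\Gamma=\Gr_k(X_n(\KK))$ be as in Theorem {\rm\ref{main}}, with universal embedding $\tilde e:\Gamma\to\PG(\widetilde V)$.
\begin{enumerate}[{\rm(1)}]
\item $\er(\Gamma)$ is the least size of a set of points contained in no hyperplane.
\item If $\KK\neq\FF_2$, all hyperplanes of $\Gamma$ are maximal subspaces, and $\langle f\rangle\mapsto\tilde e^{-1}(\ker f)$ is a bijection from the points of $\PG(\widetilde V^*)$ to the hyperplanes of $\Gamma$.
\end{enumerate}
\end{corollary}

Whenever the universal embedding is known, we obtain a list of all hyperplanes. Here is an instance.

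\begin{corollary}\label{forms}
Let $\cP$ be the polar space of a non-degenerate form of Witt index $n$ on a finite-dimensional $\KK$-vector space $V$, where $|\KK|>4$. Suppose that the form is Hermitian, or that it is alternating and $\mathrm{char}(\KK)\neq2$. If $k\leq n-2$, every hyperplane of $\cP_k$ is the set of totally isotropic $k$-subspaces on which a suitable alternating $k$-linear form of $V$ vanishes.
\end{corollary}

Theorem \ref{iff} and the two corollaries are proved in Section \ref{seclast}.

\begin{remark}
We do not know whether the finite fields left out of Theorem \ref{main} yield genuine exceptions. The field $\FF_2$ does not, by Ronan's criterion. The bound $2^{28}$ comes from a crude count (Proposition \ref{finite}), which we have not tried to optimize.
\end{remark}

\begin{remark}
If $J$ contains two non-adjacent nodes, as it does in \cite{CGP}, the negative part of Theorem \ref{iff} holds for every field with at least four elements; see Proposition \ref{wild}.
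\end{remark}

\section{Preliminaries}

\subsection{Setting and notation}

We regard a building $\Delta$ as a chamber system. Each chamber contains a unique point of $\Gamma=\Gr_J(\Delta)$, and the chambers on a given point form a residue. A panel of type $j\in J$ is mapped bijectively onto a line of $\Gamma$, and all lines are so obtained. Any other panel is mapped to a single point. The image of a residue is its \emph{shadow}. A \emph{plane} of $\Gamma$ is a projective plane whose lines are lines of $\Gamma$. If $J$ is a single plain node, the shadow of a residue of rank $2$ is a point, a line or a plane.

Throughout, $H$ is a hyperplane of $\Gamma$ and $\Omega$ is its complement. Unless stated otherwise, $\cO$ is the set of chambers whose point lies in $\Omega$. A \emph{path} is a sequence of points in which consecutive terms are equal or collinear. Closed galleries of $\cO$ give closed paths of $\Omega$ and, up to repetitions, all closed paths of $\Omega$ are obtained in this way.

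A set $O$ of points is \emph{$m$-open} if every line meeting $O$ has at most $m$ points outside $O$. So $\Omega$ is $1$-open, the intersection of two $1$-open sets is $2$-open, and the connected components of an $m$-open set are $m$-open. The complement of a component of $\Omega$ is again a hyperplane. If $\Omega$ is connected, then $H$ is a maximal subspace.

\subsection{Gain functions and Ronan's criterion}\label{gains}

\begin{definition}
A \emph{gain function} on $\Omega$ assigns an element $\tau(x,y)$ of some group to each ordered pair of equal or collinear points of $\Omega$, in such a way that
\[\tau(x,y)\tau(y,z)=\tau(x,z)\]
whenever $x,y,z$ lie on a line or in a plane. The \emph{gain} of a path, or of a gallery, is the product of the values of $\tau$ along it. We say that $\tau$ is \emph{trivial} on $S\subseteq\Omega$ if all closed paths of $S$ have gain $1$. Equivalently, there is a \emph{potential} on $S$, namely a function $\sigma$ such that $\sigma(y)=\sigma(x)\tau(x,y)$ for all collinear $x,y\in S$.
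\end{definition}

On a connected set a potential is unique up to a constant left factor. If $\Omega$ is connected and all its gain functions are trivial, then $\Omega$ is simply connected; to see this, take gains in the fundamental group.

Let $e:\Gamma\to\PG(V)$ be an embedding over $\KK$ and choose $0\neq v_x\in e(x)$ for every point $x$. For distinct collinear $x,y\in\Omega$ there is a unique $\tau_e(x,y)\in\KK^*$ such that $v_y-\tau_e(x,y)v_x$ represents a point of $H$. Put $\tau_e(x,x)=1$. On a line or a plane, $H$ is the zero set of a linear functional $f$ and $\tau_e(x,y)=f(v_y)/f(v_x)$. Hence $\tau_e$ is a gain function. The gain of a closed path does not depend on the choice of the vectors $v_x$.

Let $\Sigma$ be a geometry made of points and full lines of $\Gamma$. A function $f:\bigcup_{x\in\Sigma}e(x)\to\KK$ is \emph{linear on} $\Sigma$ if it is linear on the vector subspace corresponding to each point and each line of $\Sigma$. It is an \emph{equation of $H$ on $\Sigma$} if moreover $f(v_x)=0$ exactly when $x\in H$. Setting $f(v_x)=\sigma(x)$ for $x\notin H$, we see that such an equation exists if and only if all closed paths of $\Sigma\cap\Omega$ along lines of $\Sigma$ have $\tau_e$-gain $1$.

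\begin{lemma}[Ronan \cite{Ronan}]\label{ronan}
If $\tau_e$ is trivial on $\Omega$, then $H$ arises from the hull of $e$. This is always the case when $\KK=\FF_2$.
\end{lemma}
\begin{proof}
Let $f$ be an equation of $H$ on $\Gamma$. Then $x\mapsto\langle(v_x,f(v_x))\rangle$ embeds $\Gamma$ in a subspace of $V\oplus\KK$. This embedding dominates $e$, and $H$ is the zero set of the last coordinate.
\end{proof}

\section{Proof of Theorem \ref{polar}}\label{secpolar}

In this section all polar spaces are non-degenerate, of finite rank, with at least five points on every line. A \emph{$j$-space} is a singular subspace of rank $j$, so that points are $1$-spaces. For $k<n$ the points of $\cP_k$ are the $k$-spaces, and a line consists of the $k$-spaces between a given $(k-1)$-space and a given $(k+1)$-space. If $A$ is a singular subspace and $p\in A^\perp$, we write $pA$ for $\langle p,A\rangle$. Two $j$-spaces $A,B$ are \emph{opposite} if $A\cap B^\perp=\emptyset$. In that case $A^\perp\cap B^\perp$ is a polar space of rank $n-j$, and $p\mapsto pA$ maps it isomorphically onto the residual polar space $\Res(A)$. Collinearity is a bijection between any two opposite lines.

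\subsection{Three lemmas}

\begin{lemma}\label{meet}
If $1\leq k<n$, any two nonempty $2$-open subsets $O_1,O_2$ of $\cP_k$ meet. Consequently, every $2$-open subset of $\cP_k$ is connected.
\end{lemma}
\begin{proof}
Choose $X\in O_1$ and $Y\in O_2$ so that $\rk(X\cap Y)+\rk(X\cap Y^\perp)$ is maximal, and suppose $X\neq Y$. Fix a frame such that both $X$ and $Y$ are spanned by frame points. Once frame points $x\in X$ and $y\in Y$ have been chosen, $A$ and $B$ denote the spans of the remaining frame points of $X$ and of $Y$.

Suppose first that $X\cap Y^\perp\neq X\cap Y$. As $X\cap Y^\perp$ and $Y\cap X^\perp$ have the same rank, we can take $x\in Y^\perp\setminus Y$ and $y\in X^\perp\setminus X$. When $p$ runs over the line $xy$, the spaces $pA$ and $pB$ run over lines of $\cP_k$ through $X$ and $Y$. At most four points $p$ fail to satisfy $pA\in O_1$ and $pB\in O_2$. For any other $p$, replacing $(X,Y)$ by $(pA,pB)$ increases the first rank and does not decrease the second, a contradiction.

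Now let $X\cap Y^\perp=X\cap Y$. Then $X$ and $Y$ meet the same $k$ pairs of opposite frame points. So we can take $x$ and $y$ opposite and, as $k<n$, there is a pair $\{u,v\}$ of opposite frame points disjoint from $X\cup Y$. The lines $xu$ and $yv$ are opposite and lie in $A^\perp\cap B^\perp$. Counting as before, we find collinear points $p\in xu$ and $p'\in yv$ with $pA\in O_1$ and $p'B\in O_2$. Replacing $(X,Y)$ by $(pA,p'B)$ increases the second rank and does not decrease the first. This is again a contradiction.
\end{proof}

We shall prove by induction on $k$ that every gain function on $\Omega$ is trivial. The case $k=1$ belongs to the theory of affine polar spaces \cite{CohenShult}. We include a proof, since it is short.

\begin{lemma}\label{base}
In a polar space of rank at least $3$, every gain function on the complement $\Omega$ of a hyperplane is trivial.
\end{lemma}
\begin{proof}
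Triangles lie in planes, so they have gain $1$. Let $a,b,c,d$ be a quadrangle in $\Omega$ with $a\not\perp c$. By Lemma \ref{meet}, some path joins $b$ to $d$ in $\Omega\cap a^\perp\cap c^\perp$. It cuts the quadrangle into triangles. So quadrangles have gain $1$.

It remains to show that each path $x_0,\dots,x_5$ of $\Omega$ has the same gain as a shorter path with the same ends. We may assume $x_i\not\perp x_{i+2}$ for all $i$. Then the line $x_2x_3$ is opposite both $x_0x_1$ and $x_4x_5$. For $y\in x_2x_3$ let $y'\in x_0x_1$ and $y''\in x_4x_5$ be the points collinear with $y$. For all but at most three choices of $y$ we have $y,y',y''\in\Omega$. Then $x_0,y',y,y'',x_5$ is a path as required.
\end{proof}

From now on $2\leq k\leq n-2$, and $\tau$ is a gain function on the complement $\Omega$ of a hyperplane $H$ of $\cP_k$. The next proof adapts a standard filtration argument; compare \cite{MR}.

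\begin{lemma}\label{far}
Let $Y$ be any $k$-space. If $\tau$ is trivial on the set of members of $\Omega$ opposite $Y$, then it is trivial on $\Omega$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the thick building, of type $C_n$ or $D_n$, associated with $\cP$. Let $R$ be a residue of rank $2$ meeting $\cO$ and let $c_0$ be any chamber of $R$. We claim that the chambers of $R\cap\cO$ opposite $c_0$ in $R$ form a connected set.

If $R$ is a generalized digon, this set is a product of two sets and the claim is clear. Otherwise, if the type of $R$ does not contain $k$, then $R\subseteq\cO$ and $R$ is a Moufang plane or quadrangle. In such a polygon the chambers opposite a given one form a connected set, except in the quadrangle of order $(2,2)$ \cite{AVM}, which does not occur here. In the remaining case $R$ is the flag system of a plane, which $H$ meets in a line $h$. Write $c_0=(x_0,L_0)$. The set in question consists of the flags $(x,L)$ with $x\notin h\cup L_0$ and $x_0\notin L$. Two such points $x$ are joined by such a line $L$ unless they are on a line through $x_0$. At least two lines through $x_0$ contain such points, so the claim follows.

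Fix a chamber $b$ on $Y$ and let $\cO_l$ be the set of chambers of $\cO$ at distance at least $l$ from $b$. A panel meeting $\cO$ has at least two chambers in $\cO$. Hence from any chamber of $R\cap\cO$ we can move away from $b$ inside $R\cap\cO$, until we reach a chamber opposite the projection of $b$ onto $R$. By the claim, $R\cap\cO_l$ is connected for every $l$. Moreover $R\cap\cO$ carries a potential, because $k$ is plain.

By hypothesis there is a potential on $\cO_N$, where $N$ is the diameter of $\Delta$. Suppose that $\sigma$ is a potential on $\cO_{l+1}$, with $l<N$. For each $R$ meeting $\cO_{l+1}$, let $\sigma_R$ be the unique potential on $R\cap\cO$ which agrees with $\sigma$ on $R\cap\cO_{l+1}$. A chamber $c\in\cO$ at distance $l$ lies in a panel meeting $\cO_{l+1}$. Extend $\sigma$ to $c$ along that panel. The value obtained is $\sigma_R(c)$ for every $R$ containing the panel. Any two panels on $c$ lie in a common $R$, so the value does not depend on the panel.

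If $R$ meets $\cO_{l+1}$, every chamber of $R\cap\cO$ at distance $l$ lies in such a panel inside $R$. Hence $\sigma=\sigma_R$ on $R\cap\cO_l$. Any two adjacent chambers of $\cO_l$ lie in such an $R$, so $\sigma$ is a potential on $\cO_l$. By descending induction there is a potential on $\cO$.
\end{proof}

\subsection{The inductive step}

For a nonempty singular subspace $A$ of rank at most $k$ put $\Omega_A=\{X\in\Omega: X\supseteq A\}$. This set is connected by Lemma \ref{meet}, and $\tau$ is trivial on it by induction. If $X,X'\in\Omega$ have a common point, we may therefore define $\tau(X,X')$ as the gain of any path from $X$ to $X'$ in $\Omega_{X\cap X'}$. This extends $\tau$, and
\begin{equation}\label{cocycle}
\tau(X,X')\tau(X',X'')=\tau(X,X'')\qquad\text{if } X\cap X'\cap X''\neq\emptyset.
\end{equation}

Fix a $(k-1)$-space $B$ with $\Omega_B\neq\emptyset$ and a potential $\sigma_B$ on $\Omega_B$. Consider the hyperplane induced by $H$ on $\Res(B)$. If it is the perp of a point of $\Res(B)$, let $Y$ be that point. Otherwise let $Y$ be any $k$-space containing $B$. Hyperplanes of $\Res(B)$ are maximal subspaces, and distinct points have distinct perps. Therefore
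\begin{equation}\label{choiceY}
\text{every point of $\Res(B)$ other than $Y$ is on a line of $\Res(B)$ which meets $\Omega_B$.}
\end{equation}
We construct a potential on the members of $\Omega$ opposite $Y$ in three steps.

\medskip\noindent
1) \emph{Let $A$ be a $(k-1)$-space opposite $B$ with $\Omega_A\neq\emptyset$. There is a unique potential $\sigma_A$ on $\Omega_A$ such that}
\begin{equation}\label{sigmaA}
\sigma_A(pA)=\sigma_B(pB)\,\tau(pB,pA)
\end{equation}
\emph{for all points $p$ of $\cQ=A^\perp\cap B^\perp$ with $pA,pB\in\Omega$.}

These points $p$ form the intersection of two nonempty $1$-open subsets of $\cQ$. By Lemma \ref{meet}, this intersection is nonempty and connected. So it is enough to prove that, for two collinear points $p,p'$ of it,
\begin{equation}\label{square}
\tau(pB,pA)\,\tau(pA,p'A)=\tau(pB,p'B)\,\tau(p'B,p'A).
\end{equation}
Let $\ell=pp'$ and choose a line $\ell'$ of $\cQ$ opposite $\ell$. The polar space $\cP'=\ell^\perp\cap\ell'^\perp$ has rank $n-2>k-1$ and contains $A$ and $B$. The $(k-1)$-spaces $C$ of $\cP'$ with $pC,p'C\in\Omega$ form a $2$-open subset of $\cP'_{k-1}$. By Lemma \ref{meet}, it contains a path $B=C_0,C_1,\dots,C_r=A$ without repetitions.

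The $k$-spaces between $C_i\cap C_{i+1}$ and $\langle\ell,C_i,C_{i+1}\rangle$ form the line-grassmannian of a $3$-dimensional projective space, which is a polar space of rank $3$. By Lemma \ref{base}, the quadrangle $pC_i,\,pC_{i+1},\,p'C_{i+1},\,p'C_i$ has gain $1$. Putting these $r$ quadrangles together gives \eqref{square}.

\medskip
Now let $X\in\Omega$ be opposite $Y$. Then $x=X\cap B^\perp$ is a point, and the $(k-1)$-spaces of $X$ opposite $B$ are those which miss $x$.

\medskip\noindent
2) \emph{The value $\sigma(X):=\sigma_A(X)$ is the same for all $(k-1)$-spaces $A\subset X$ opposite $B$.}

Let $A,A'$ be two of them. We have $xB\neq Y$, since $X\cap Y=\emptyset$. By \eqref{choiceY}, there is a line $\ell$ of $A^\perp\cap B^\perp$ through $x$ such that $pB\in\Omega$ for some $p\in\ell$. Note that $\ell\subseteq X^\perp\subseteq A'^\perp$. As $p$ runs over $\ell$, each of $pA$, $pA'$ and $pB$ runs over a line meeting $\Omega$. Choose $p$ so that all three lie in $\Omega$. By \eqref{cocycle} and \eqref{sigmaA},
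\[\sigma_{A'}(pA')=\sigma_A(pA)\,\tau(pA,pA').\]
The $k$-spaces $pA$, $pA'$ and $X$ lie in the $(k+1)$-space $\langle X,\ell\rangle$, hence in a plane of $\cP_k$. Multiplying on the right by $\tau(pA',X)$ we obtain $\sigma_{A'}(X)=\sigma_A(X)$.

\medskip\noindent
3) \emph{The function $\sigma$ is a potential.}

Let $X,X'\in\Omega$ be distinct, collinear and opposite $Y$. If $A=X\cap X'$ is opposite $B$, then $\sigma(X')=\sigma(X)\tau(X,X')$ because $\sigma_A$ is a potential. Otherwise $X\cap B^\perp=X'\cap B^\perp=x$. The $k$-spaces in $M=\langle X,X'\rangle$ form a projective space. Those in $H$, those containing $x$ and those containing the point $M\cap Y^\perp$ form three hyperplanes of it. As lines have at least five points, some $X''$ lies in none of the three. Then $X''\in\Omega$ is opposite $Y$, and both $X\cap X''$ and $X'\cap X''$ are opposite $B$. By the previous case,
\[\sigma(X')=\sigma(X)\tau(X,X'')\tau(X'',X')=\sigma(X)\tau(X,X').\]

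\medskip
By Lemma \ref{far}, $\tau$ is trivial on $\Omega$. This completes the induction. Since $\Omega$ is connected by Lemma \ref{meet}, it is simply connected. The last claim of Theorem \ref{polar} follows from Lemma \ref{ronan}. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

By Lemma \ref{ronan} we may assume $\KK\neq\FF_2$. Type $A_n$ and the half-spin geometries are covered by \cite{Shult92,Shult94}. The geometries $\Gr_1(F_4(\KK))$ and $\Gr_4(F_4(\KK))$ are metasymplectic spaces with at least four points per line. Their hyperplane complements are simply connected by \cite{Kasikova}, and their triangles lie in planes, so Lemma \ref{ronan} applies. Theorem \ref{polar} deals with the nodes $k\leq n-2$ of $B_n$, $C_n$ and $D_n$.

So let $\Gamma=\Gr_k(E_n(\KK))$ and let $e$ be its Weyl embedding. We shall prove that \emph{$\Omega$ is connected and $\tau_e$ is trivial}. In Sections \ref{secA}--\ref{secinf} the field $\KK$ is infinite.

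\subsection{Buildings of type $A$}\label{secA}

\begin{lemma}\label{typeA}
Let $\Delta$ be a direct product of finitely many buildings $A_r(\KK)$. Let $\cO$ be any set of chambers of $\Delta$ such that each panel meeting $\cO$ has at most one chamber outside $\cO$. Suppose that gains are assigned to the ordered pairs of adjacent chambers of $\cO$, and that every closed gallery of $\cO$ inside a residue of rank at most $2$ has gain $1$. Then every closed gallery of $\cO$ has gain $1$.
\end{lemma}
\begin{proof}
We use induction on the rank, which we may assume to be at least $3$. Let the first factor be $\PG(E)$, with $\dim E=r+1$ and types $1,\dots,r$. Let $\gamma$ be a closed gallery of $\cO$. As $\KK$ is infinite, some complete flag of $E$ is opposite the flags in $E$ of all chambers of $\gamma$. Let $B\leq\mathrm{GL}(E)$ be its stabilizer and let $\mathbb A$ be the affine space of the points off its hyperplane.

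The group $B$ is solvable. Hence there is a $B$-invariant finitely additive probability measure defined on all subsets of $\mathbb A$ (von Neumann; see \cite[Chapter 10]{Wagon}). A set with infinitely many pairwise disjoint $B$-translates is null. In particular proper affine subspaces are null, as $B$ contains all translations.

Let $c$ be a chamber of $\gamma$, with flag $0=F_0\subset F_1\subset\dots\subset F_r$ in $E$. Choose coordinates so that $F_j$ is spanned by the first $j$ basis vectors and $B$ is lower triangular. Let $p\in\mathbb A$ have no zero coordinate. For $0\leq j\leq r$, let $c^j=c^j(p)$ be obtained from $c$ by replacing $F_i$ with $F_{i-1}+p$ for all $i>j$. Then $c^r=c$, the chamber $c^0$ contains $p$, and $c^{j-1}$ is $j$-adjacent to $c^j$.

Multiply the $j$-th coordinate of $p$ by $t\in\KK^*$. The chamber $c^j$ does not change, while different values of $t$ give different chambers $c^{j-1}$. So the set
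\[\{p: c^j(p)\in\cO,\ c^{j-1}(p)\notin\cO\}\]
has infinitely many disjoint $B$-translates, and it is null. Avoiding finitely many null sets, we find a point $p$ such that $c^j\in\cO$ for all $j$ and all chambers $c$ of $\gamma$.

Let $c,d$ be consecutive, $s$-adjacent chambers of $\gamma$. If $s$ belongs to another factor, $c^j$ and $d^j$ are $s$-adjacent for all $j$. If $s\in\{1,\dots,r-1\}$, they are equal or $s$-adjacent for $j>s$ and equal or $(s+1)$-adjacent for $j<s$, and the six chambers $c^j,d^j$ with $|j-s|\leq1$ lie in one residue of type $\{s,s+1\}$. If $s=r$, then $c^j=d^j$ for $j<r$. In all cases the closed gallery $c^r,\dots,c^0,d^0,\dots,d^r,c^r$ splits into closed galleries of $\cO$ lying in residues of rank at most $2$. Hence the gain of $\gamma$ is conjugate to that of the closed gallery formed by the chambers $c^0$. The latter lies in the residue of $p$, and has gain $1$ by induction.
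\end{proof}

\subsection{Admissible subsystems}

Let $\Phi$ be the root system of type $E_n$, with $(\alpha,\alpha)=2$ for all roots. Denote the simple roots by $\alpha_j$, the highest root by $\theta$ and the Weyl group by $W$. Let $G$ be the universal Chevalley group over $\KK$, with root groups $U_\alpha=\{x_\alpha(t):t\in\KK\}$ and opposite Borel subgroups $B$, $B^-$ (see \cite{Steinberg}).

Put $\lambda=\omega_k$ and let $W_k$ be its stabilizer in $W$. The \emph{level} of a root $\alpha$ is $(\lambda,\alpha)$. For each $j>0$ the roots of level $j$, if any, form a single $W_k$-orbit \cite[Lemma 1]{ABS}. A lowest root of level $j\geq2$ is the sum of $\alpha_k$ and a root. It follows that every root of level $j>0$ is a sum of $j$ roots of level $1$.

For $\mu\in W\lambda$ let $v_\mu$ be a non-zero vector of weight $\mu$ in the Weyl module, and put $v=v_\lambda$. We identify $\Gamma$ with its image under $e$. Its points are the $G$-images of $\langle v\rangle$, and its lines are the $G$-images of $L_\beta=\langle v,v_{\lambda-\beta}\rangle$, where $\beta$ is any root of level $1$.

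\begin{definition}
A root subsystem $\Psi\subseteq\Phi$ is \emph{admissible} if all its components have type $A$ and it has a base consisting of roots of level $0$ or $1$. We then put $G_\Psi=\langle U_\beta:\beta\in\Psi\rangle$. The geometry $\Sigma_\Psi$ has points $h\langle v\rangle$ and lines $hL_\beta$, for $h\in G_\Psi$ and $\beta\in\Psi$ of level $1$.
\end{definition}

The group $G_\Psi$ is a central quotient of a product of special linear groups. The stabilizer of $\langle v\rangle$ in it is the parabolic subgroup whose Levi factor corresponds to the base roots of level $0$. So $\Sigma_\Psi$ is the grassmannian of the building of $G_\Psi$ relative to the set of base roots of level $1$. In general it is not the shadow of a residue of $E_n(\KK)$.

\begin{lemma}\label{equation}
If $\Psi$ is admissible, every hyperplane of $\Gamma$ has an equation on $\Sigma_\Psi$.
\end{lemma}
\begin{proof}
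Say that $\Psi$ is \emph{good} if the conclusion holds. An admissible subsystem of a good one is good. The shadows of the residues of rank $2$ of the building of $G_\Psi$ are translates of the geometries $\Sigma_{\Psi'}$, where $\Psi'$ is generated by two base roots $\beta,\beta'$. By Lemma \ref{typeA}, applied to $\tau_e$, the system $\Psi$ is good provided that all these $\Psi'$ are.

If $\beta$ or $\beta'$ has level $0$, then $\Sigma_{\Psi'}$ is a point, a line or a plane, so $\Psi'$ is good. The same holds for systems of rank $1$. Suppose that both roots have level $1$. Being distinct and $W_k$-conjugate, they lie in no common closed chamber of $W_k$. So there is a root $\delta$ of level $0$ with $(\beta,\delta)=1$ and $(\beta',\delta)=-1$.

If $(\beta,\beta')=0$, the roots $\delta$, $\beta-\delta$, $\beta'-\beta+\delta$, in this order, form a base of type $A_3$ with levels $0,1,0$. The system they generate is good by the case already settled, and it contains $\Psi'$. If $(\beta,\beta')=-1$, the roots $\beta-\delta$, $\delta$, $\beta'$ form a base of type $A_3$ with levels $1,0,1$. The system they generate is good by the two cases already settled, and again it contains $\Psi'$.
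\end{proof}

\begin{lemma}\label{roots}
Every root belongs to an admissible subsystem. Moreover, some admissible subsystem contains both $\theta$ and $\alpha_k$.
\end{lemma}
\begin{proof}
Let $m$ be the level of $\theta$. An admissible subsystem containing $\theta$ has roots of each level $1,\dots,m$, and a root of level $0$ generates an admissible subsystem. So the first claim follows from the second by $W_k$-conjugacy.

Let $\Psi$ consist of all roots in the linear span of at most three roots of level $1$. Its components have rank at most $3$, hence type $A$. Take the base of $\Psi$ made of positive roots of $\Phi$. Each member of it occurs in the expansion of one of the spanning roots, so it has level $0$ or $1$. Thus $\Psi$ is admissible. If $m\leq2$, we apply this to $\alpha_k$ and to $m$ roots of level $1$ with sum $\theta$, and we are done.

Let $m\geq3$. We claim that there is a base $\beta_1,\dots,\beta_m$ of type $A_m$ made of roots of level $1$. If $m=3$, the preceding paragraph gives an admissible system of rank at most $3$ with a root of level $3$, and its base must be as claimed. The five cases with $m\geq4$ are listed below, each root being given by its coefficients at $\alpha_1,\dots,\alpha_n$.
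\[
\begin{array}{ccc|l}
\Phi&k&m&\beta_1,\dots,\beta_m\\ \hline
E_7&4&4&0001000,\ 0111100,\ 1011110,\ 0101111\\
E_8&3&4&00100000,\ 11121000,\ 01122210,\ 10111111\\
E_8&4&6&00010000,\ 01111000,\ 10111100,\ 01011110,\ 00111111,\ 11110000\\
E_8&5&5&00001000,\ 01121100,\ 10111110,\ 01011111,\ 11221000\\
E_8&6&4&00000100,\ 01122110,\ 10111111,\ 12232100
\end{array}
\]
In each row, consecutive roots have inner product $-1$ and all other pairs are orthogonal.

The root $\theta'=\beta_1+\dots+\beta_m$ has level $m$ and is orthogonal to $\beta_2$. Conjugating by $W_k$, we may assume $\beta_2=\alpha_k$. The simple reflections at the nodes $j\neq k$ not adjacent to $k$ fix both $\lambda$ and $\alpha_k$. Using them, we may also assume $(\theta',\alpha_j)\geq0$ for all those $j$. If $j$ is adjacent to $k$, then $(\theta',\alpha_j)=(\theta',\alpha_j+\alpha_k)\geq0$, because no root has level $m+1$. So $\theta'$ is dominant, that is, $\theta'=\theta$.
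\end{proof}

\subsection{A ring of functions}

Let $A$ be an abelian group. The ring $\ZZ[A]$ acts by translations on the functions $A\to\KK$. Let $I_A$ be its augmentation ideal. Following Fr\'echet, we call a function \emph{polynomial} if it is killed by some power of $I_A$. In this sense every additive map $\KK\to\KK$ is polynomial. Sums and products of polynomial functions are polynomial. If $\phi:\KK\to\KK$ is killed by $I_\KK^d$, then for all $t_1,\dots,t_d\in\KK$ we have
\begin{equation}\label{subsums}
\phi(0)=\sum_{\emptyset\neq S\subseteq\{1,\dots,d\}}(-1)^{|S|+1}\phi(t_S),\qquad\text{where } t_S=\sum_{i\in S}t_i .
\end{equation}
As $\KK$ is infinite, the $t_i$ can be chosen so that no $t_S$ is zero. Hence a polynomial function which vanishes on $\KK^*$ vanishes at $0$.

\begin{definition}
Let $\cA$ be the set of functions $\KK\to\KK$ of the form $\phi(t)=\hat\phi(1,t)$, where $\hat\phi:\KK^2\setminus\{0\}\to\KK$ has the following properties:
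\begin{enumerate}[(a)]
\item there is an integer $m\geq0$ such that $\hat\phi(cu)=c^m\hat\phi(u)$ for all $c\in\KK^*$ and all $u$;
\item for any two independent vectors $u,u'$, the function $t\mapsto\hat\phi(u+tu')$ is polynomial.
\end{enumerate}
\end{definition}

Multiplying $\hat\phi$ by the first coordinate raises $m$ without changing $\phi$. Hence $\cA$ is a $\KK$-algebra under pointwise operations. It is stable under the substitutions $t\mapsto ct$, $c\in\KK^*$.

\begin{lemma}\label{domain}
The ring $\cA$ is an integral domain.
\end{lemma}
\begin{proof}
Suppose that $\phi\psi=0$ while $\psi(a)\neq0$ and $\phi(b)\neq0$. Then $a\neq b$, so $u=(1,a)$ and $u'=(1,b)$ are independent. After multiplying $\hat\phi$ by the first coordinate, we have $\hat\phi\hat\psi=0$ everywhere. Let $I_\KK^d$ kill $t\mapsto\hat\psi(u+tu')$ and choose $t_1,\dots,t_d$ with $t_S\neq0$ for all $S\neq\emptyset$. The function
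\[s\mapsto\prod_{S\neq\emptyset}\hat\phi(t_Su'+su)\]
is polynomial, and it does not vanish at $0$. So it does not vanish at some $s\neq0$. For this $s$ we get $\hat\psi(u+s^{-1}t_Su')=0$ for all $S\neq\emptyset$. Now \eqref{subsums} gives $\hat\psi(u)=0$, a contradiction.
\end{proof}

In the next proof unknown functions are eliminated by difference operators, a familiar device in the theory of functional equations.

\begin{lemma}\label{regular}
Let $\Psi$ be admissible, $\beta\in\Psi$, and let $f$ be linear on $\Sigma_\Psi$. Suppose that $w=v$, or that $w\in L_\alpha$ for a root $\alpha\in\Psi$ of level $1$. Then $t\mapsto f(x_\beta(t)w)$ belongs to $\cA$.
\end{lemma}
\begin{proof}
We first show that this function is polynomial. Let $\SL(E)$, with $\dim E=r+1$, be the factor to which $\beta$ belongs. Then $U_\beta$ lies in the abelian group $A$ of all transvections with a certain axis $\Pi$. Identify $A$ with the additive group of the hyperplane $\Pi$. For each chamber $c$ of the building of $G_\Psi$, choose a vector $w_c$ representing its point in $\Sigma_\Psi$ and put $\phi_c(a)=f(aw_c)$ for $a\in A$. Let $F_1\subset\dots\subset F_{r+1}=E$ be the flag of $c$ in $E$ and put $A_j(c)=F_j\cap\Pi\leq A$. Let $i$ be the least index with $F_i\not\subseteq\Pi$.

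The group $A$ acts unipotently on the Weyl module. If $i=r+1$, it fixes $c$, so $\phi_c$ is constant. Now fix $i\leq r$. We prove, by induction on $j=i+1,\dots,r+1$ and for all chambers $c$ with this value of $i$, that a power of $I_{A_j(c)}$ kills $\phi_c$.

The group $A_{i+1}(c)$ stabilizes the $i$-panel of $c$, whose shadow is a vector space $L$ of dimension at most $2$. So the square of its augmentation ideal kills $L$. Since $f$ is linear on $aL$ for every $a\in A$, that square kills $\phi_c$.

Assume the statement for some $j$ with $i+1\leq j\leq r$. Take two further chambers $c',c''$ in the $j$-panel of $c$. They have the same value of $i$. The vector $w_c$ is a linear combination of $w_{c'}$ and $w_{c''}$, so $\phi_c$ is a linear combination of $\phi_{c'}$ and $\phi_{c''}$. Since $F_{j-1}\not\subseteq\Pi$, the subspaces $A_j(c)$, $A_j(c')$, $A_j(c'')$ are distinct hyperplanes of $A_{j+1}(c)$. Let $I_0,I',I''$ be the ideals of $\ZZ[A_{j+1}(c)]$ generated by their augmentation ideals, and put $I=I_{A_{j+1}(c)}$. Then
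\[I=I_0+I'=I_0+I'',\qquad\text{whence}\qquad I^2\subseteq I_0+I'I''.\]
By induction $\phi_c$ is killed by a power of $I_0$ and by a power of $I'I''$. So it is killed by a power of $I$. This completes the induction. The case $j=r+1$ says that $\phi_c$ is polynomial on $A$, hence on $U_\beta$.

We now prove the lemma. By linearity we may assume $w=v_\mu$, with $\mu=\lambda$ or $\mu=\lambda-\alpha$. If $(\mu,\beta)\geq0$, the function is constant. Otherwise put $m=-(\mu,\beta)$ and let $\SL_2(\KK)$ act through $\langle U_\beta,U_{-\beta}\rangle$, with $x_\beta(t)$ the lower unitriangular matrix with first column $(1,t)$. Upper unitriangular matrices fix $w$, and $\mathrm{diag}(c,c^{-1})$ multiplies it by $c^m$. So we may define $\hat\phi(u)=f(hw)$, where $h$ is any element with first column $u$, and (a) holds. Given independent vectors $u,u'$, let $h$ have columns $u$ and $u'/\delta$, where $\delta=\det(u,u')$. Then $\hat\phi(u+tu')=f(hx_\beta(\delta t)w)$. The first part of the proof, applied to $f\circ h$, gives (b).
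\end{proof}

\subsection{Infinite fields}\label{secinf}

\begin{proposition}\label{infinite}
If $\KK$ is infinite, then $\Omega$ is connected and $\tau_e$ is trivial on $\Omega$.
\end{proposition}
\begin{proof}
Let $\gamma=(y_0,y_1,\dots,y_l=y_0)$ be a closed path of $\Omega$. Write $y_i=\langle w_i\rangle$ with $w_l=w_0$, and let $L_i=g_iL_{\alpha_k}$ be a line containing $y_{i-1}$ and $y_i$.

We first choose root groups in general position with respect to these lines. For $\alpha\in\Phi$ pick $n_\alpha\in G$ with $U_\alpha=n_\alpha U_{-\theta}n_\alpha^{-1}$. The big cell $BB^-$ is Zariski open, and $G$ is dense in a connected algebraic group. So there is $h\in G$ such that $g_i^{-1}hn_\alpha\in BB^-$ for all $i$ and all $\alpha$. Put $r_\alpha(t)=hx_\alpha(t)h^{-1}$. These elements generate $G$. Since $B$ stabilizes $L_{\alpha_k}$ and $B^-$ normalizes $U_{-\theta}$, for each $i$ and $\alpha$ there are $h_{i,\alpha}\in G$ and $c_{i,\alpha}\in\KK^*$ with
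\begin{equation}\label{generic}
L_i=h_{i,\alpha}L_{\alpha_k},\qquad r_\alpha(t)=h_{i,\alpha}\,x_{-\theta}(c_{i,\alpha}t)\,h_{i,\alpha}^{-1}.
\end{equation}
Call a set $X\subseteq G$ \emph{open} if, for all $g\in X$ and $\alpha\in\Phi$, there is $\chi\in\cA$ such that $gr_\alpha(t)\in X$ exactly when $\chi(t)\neq0$. Finite intersections of open sets are open.

\medskip\noindent
1) \emph{For every point $z$, the set $X_z=\{g\in G:gz\in\Omega\}$ is open and meets every nonempty open set.}

Let $g\in G$ and $\alpha\in\Phi$ be arbitrary. By the Bruhat decomposition, we have $z=g'\langle v\rangle$ and $r_\alpha(t)=g'x_\beta(ct)g'^{-1}$ for suitable $g'\in G$, $\beta\in\Phi$ and $c\in\KK^*$. Take an admissible $\Psi$ containing $\beta$ and an equation of the hyperplane $(gg')^{-1}H$ on $\Sigma_\Psi$ (Lemmas \ref{roots} and \ref{equation}). Lemma \ref{regular} yields $\zeta\in\cA$ such that
\begin{equation}\label{zeta}
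gr_\alpha(t)z\in H\iff\zeta(t)=0.
\end{equation}
In particular $X_z$ is open.

Let $X$ be nonempty and open, and let $Z$ be the set of points $z$ such that $gz\in H$ for all $g\in X$. Take $z\in Z$, $g\in X$ and $\alpha\in\Phi$. With $\chi$ as in the definition of an open set and $\zeta$ as in \eqref{zeta}, we have $\chi\zeta=0$ and $\chi(0)\neq0$. Hence $\zeta=0$ by Lemma \ref{domain}. This holds for all $g\in X$, so $r_\alpha(t)z\in Z$ for all $t$. Thus $Z$ is $G$-invariant. As $H$ is a proper subset of $\Gamma$, it follows that $Z=\emptyset$. This proves the claim.

\medskip
The claim holds for every hyperplane, in particular for the complement of any component of $\Omega$. So, given two components and a point $z$, some $gz$ lies in both. Therefore $\Omega$ is connected.

\medskip\noindent
2) \emph{The set $X_\gamma$ of all $g\in G$ such that $g\gamma$ lies in $\Omega$ and has gain different from $1$ is open.}

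Fix $g$ and $\alpha$, and let $\Psi$ be an admissible subsystem containing $\theta$ and $\alpha_k$. By \eqref{generic}, all the lines $gr_\alpha(t)L_i$, $t\in\KK$, belong to the geometry $gh_{i,\alpha}\Sigma_\Psi$. By Lemma \ref{equation}, $H$ has an equation $f_i$ on this geometry. By Lemma \ref{regular}, the functions
\[\phi(t)=\prod_{i=1}^l f_i(gr_\alpha(t)w_{i-1}),\qquad\psi(t)=\prod_{i=1}^l f_i(gr_\alpha(t)w_i)\]
belong to $\cA$. The path $gr_\alpha(t)\gamma$ lies in $\Omega$ exactly when $\phi(t)\neq0$, and then its gain is $\psi(t)/\phi(t)$. So $\chi=\phi\cdot(\psi-\phi)$ is as required.

\medskip
Finally, lift $\gamma$ to a closed gallery of $E_n(\KK)$. Buildings are simply $2$-connected \cite[Chapter 4]{RonanBook}. So this gallery can be reduced to a trivial one by finitely many substitutions, each made inside a residue of rank $2$. Let $D$ be the finite set of the points of all chambers involved. If $gD\subseteq\Omega$, then $g\gamma$ has gain $1$, because the shadows of those residues are points, lines or planes. In other words,
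\[X_\gamma\cap\bigcap_{z\in D}X_z=\emptyset.\]
By 2) and repeated use of 1), this forces $X_\gamma=\emptyset$. In particular $1\notin X_\gamma$, so $\gamma$ has gain $1$.
\end{proof}

\subsection{Finite fields}

Here it suffices to cone off short galleries from a common opposite chamber, as is usual for subcomplexes of spherical buildings. Let $N$ be the number of positive roots and put $a=|W:W_k|$.

\begin{proposition}\label{finite}
If $\KK=\FF_q$ with $q\geq(4N+1)(n+a)$, then $\Omega$ is connected and every gain function on it is trivial.
\end{proposition}
\begin{proof}
Let $c\in\cO$. Call a chamber $d$ \emph{good for} $c$ if $d$ is opposite $c$ and the apartment containing $c$ and $d$ lies in $\cO$. The total number of chambers is $\prod_{i=1}^n(q^{d_i}-1)/(q-1)$, where the degrees $d_i$ of $W$ have sum $N+n$. Exactly $q^N$ chambers are opposite $c$. So the proportion of those not opposite $c$ is at most $1-(1-1/q)^n\leq n/q$.

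Choose $d$ uniformly among the chambers opposite $c$, and let $d_w$ be the chamber of the apartment at Weyl distance $w$ from $c$. If $d$ is not good, take a shortest $w$ with $d_w\notin\cO$. Then $w$ is the shortest element of a coset $wW_k\neq W_k$, the element $ws_k$ is shorter than $w$, and $d_{ws_k}\in\cO$. For fixed $w$ and given $d_{ws_k}\in\cO$, the chamber $d_w$ is uniformly distributed over the other $q$ chambers of the $k$-panel, only one of which is outside $\cO$. So $d$ fails to be good with probability at most $(a-1)/q$.

Altogether, the proportion of chambers not good for $c$ is less than $(n+a)/q$. Hence any $4N+1$ chambers of $\cO$ have a common good chamber. In particular $\cO$ is connected, of diameter at most $2N$. It is therefore enough to show that closed galleries of $\cO$ of length at most $4N+1$ have gain $1$.

Let $d$ be good for all chambers of such a gallery. For each of these chambers $c$, let $\sigma(c)$ be the gain of a gallery from $d$ to $c$ inside their apartment. This is well defined, as apartments are simply $2$-connected. Let $c,c'$ be consecutive chambers and let $c''$ be the projection of $d$ onto their panel. A minimal gallery from $d$ to $c''$ extends to minimal galleries from $d$ to $c$ and from $d$ to $c'$, so it lies in both apartments. It follows that $\sigma(c')$ is $\sigma(c)$ times the gain of the step from $c$ to $c'$. Hence the closed gallery has gain $1$.
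\end{proof}

The largest value of $(4N+1)(n+a)$ occurs for the node $4$ of $E_8$, where it equals $481\cdot483848<2^{28}$. Propositions \ref{infinite} and \ref{finite}, together with Lemma \ref{ronan}, complete the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{iff} and of the corollaries}\label{seclast}

\subsection{Proof of Theorem \ref{iff}}

The `if' part is contained in Theorem \ref{main}. The `only if' part follows from the next proposition. Its proof combines the transfinite construction of ovoids (see Cameron \cite{Cameron}) with an extension procedure of the kind commonly used for dual polar spaces.

\begin{proposition}\label{wild}
Suppose that $\KK$ is infinite and $J$ is not a single plain node, or that $|\KK|\geq4$ and $J$ contains two non-adjacent nodes. Then, for every embedding $e$ of $\Gamma=\Gr_J(X_n(\KK))$, some hyperplane of $\Gamma$ does not arise from $e$.
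\end{proposition}
\begin{proof}
If $|J|>1$, let $I$ consist of two nodes of $J$, chosen non-adjacent when $\KK$ is finite. If $J=\{k\}$, let $I$ consist of the two ends of the multiple bond at $k$. Let $\Sigma$ be the shadow of the standard residue of type $I$. It is a subspace of $\Gamma$, and it is a grid, a generalized quadrangle or hexagon, or the flag geometry of a generalized polygon. In every case a point of $\Sigma$ is collinear with at most one point of a line not through it, and $\Sigma$ contains an ordinary polygon $x_1,\dots,x_r$ with $r\geq4$. An \emph{ovoid} of $\Sigma$ is a set meeting each line of $\Sigma$ exactly once.

Every ovoid $O$ is the trace on $\Sigma$ of a hyperplane of $\Gamma$. To see this, realize $\Gamma$ in the Weyl module of highest weight $\lambda=\sum_{j\in J}\omega_j$. Let $\pi$ be the projection onto the sum of the weight spaces with weights in $\lambda+\sum_{i\in I}\ZZ\alpha_i$, along the other weight spaces. It fixes the extremal weight vectors representing points of $\Sigma$ and kills all other extremal weight vectors. For $b\in B^-$ we have $\pi b=b_I\pi$, where $b_I$ is the component of $b$ in the Levi subgroup of type $I$. Every line of $\Gamma$ is a $B^-$-image of a line spanned by two extremal weight vectors. Hence $\pi$ maps every line of $\Gamma$ onto $0$, a point of $\Sigma$ or a line of $\Sigma$. It follows that
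\[H_O=\{x:\pi(x)=0\text{ or }\pi(x)\in O\}\]
is a hyperplane of $\Gamma$ with $H_O\cap\Sigma=O$.

Choose pairwise non-collinear points $h_i\in x_ix_{i+1}$ for $i<r$, all different from the vertices. At least two points $h_r$ of the side $x_rx_1$ are collinear with none of them. This is clear if $\KK$ is infinite. In a finite grid we have $r=4$, and only three points of that side are excluded.

For each such choice, $\{h_1,\dots,h_r\}$ extends to an ovoid. In a finite grid this is the extension of a partial permutation to a permutation. If $\KK$ is infinite, well-order the lines of $\Sigma$ so that each has fewer than $|\KK|$ predecessors, and run through them. When we reach a line containing no chosen point, fewer than $|\KK|$ of its points are collinear with a chosen point, and we add one of the others.

We have obtained two hyperplanes of $\Gamma$ which avoid $x_1,\dots,x_r$, contain $h_1,\dots,h_{r-1}$ and meet $x_rx_1$ in different points. On the other hand, a linear functional which vanishes on $e(h_1),\dots,e(h_{r-1})$ is determined on $e(x_2),\dots,e(x_r)$, hence on the line $e(x_rx_1)$, by its restriction to $e(x_1)$. So at most one of the two hyperplanes arises from $e$.
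\end{proof}

\subsection{Proof of Corollaries \ref{rank} and \ref{forms}}

By Theorem \ref{main}, a set $S$ of points lies in no hyperplane if and only if $\tilde e(S)$ spans $\widetilde V$. Since $\er(\Gamma)=\dim\widetilde V$, part (1) of Corollary \ref{rank} follows.

If $\KK\neq\FF_2$, all hyperplane complements are connected. This follows from Lemma \ref{meet} and Propositions \ref{infinite} and \ref{finite}, from \cite{ShultVeld} for type $A$ and half-spin geometries, and from \cite{Kasikova} for $F_4$. So hyperplanes are maximal subspaces. If two functionals on $\widetilde V$ define the same hyperplane, their ratio takes the same value at collinear points of $\Omega$. It is therefore constant, and the functionals are proportional. This proves part (2).

Under the hypotheses of Corollary \ref{forms}, the generating rank of $\cP_k$ equals the dimension of its Pl\"ucker embedding, which spans a subspace of $\bigwedge^kV$. See \cite{BC} for the alternating case and \cite[Theorem 1]{CGPpolar} for the Hermitian case. So the Pl\"ucker embedding is its own hull. By Theorem \ref{polar}, every hyperplane is the zero set of a linear functional on $\bigwedge^kV$, that is, of an alternating $k$-linear form. \qed

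\end{document}
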